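# The invariance principle for Fourier transforms of stationary processes at almost every fixed frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad and Wu proved a central limit theorem, at almost every frequency, for the Fourier transform of a regular stationary ergodic $L^2$ process. We prove that the conditionally centered transform satisfies the quenched invariance principle and the law of the iterated logarithm at almost every fixed frequency, with no dependence condition and no extra moment. This solves a problem left open by Barrera. We also give an exact test, in terms of the decay of $\|E(X_n\mid\mathcal F_0)\|_2$, for dropping the centering. In particular, the uncentered invariance principle can fail at almost every frequency under the hypotheses of Peligrad and Wu, even for pairwise independent signs.

## 1. Setting and results

Let $T$ be an invertible ergodic measure-preserving map of a standard Borel probability space $(\Omega,\mathcal A,P)$. Let $\mathcal F_0\subset T^{-1}\mathcal F_0$ be a countably generated $\sigma$-field. Put
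$$\mathcal F_j=T^{-j}\mathcal F_0,\qquad E_j=E(\cdot\mid\mathcal F_j),\qquad \mathcal P_j=E_j-E_{j-1}.$$
Let $P_\omega$ be a regular conditional probability given $\mathcal F_0$. A limit theorem is *quenched* if it holds under $P_\omega$ for almost every $\omega$. It then also holds under $P$.

Let $X_0\in L^2(\mathcal F_0)$ be real and centered, and let $X_k=X_0\circ T^k$. The process is *regular* if $E(X_0\mid\mathcal F_{-\infty})=0$. Write $\lambda$ for normalized Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $e_k(\theta)=e^{ik\theta}$. Define
$$S_n(\theta)=\sum_{k=1}^nX_ke^{ik\theta},\qquad \bar S_n(\theta)=S_n(\theta)-E_0S_n(\theta).$$

Since $\sum_{l\ge0}\|\mathcal P_0X_l\|_2^2\le\|X_0\|_2^2$, we can define in $L^2(\lambda\times P)$
$$D=\sum_{l\ge0}(\mathcal P_0X_l)e_l,\qquad D^{(R)}=\sum_{0\le l<2^R}(\mathcal P_0X_l)e_l .$$
As in [PW, Lemma 4.1], the Carleson–Hunt theorem and Fubini's theorem give, for a.e. $\theta$,
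$$D^{(R)}(\theta)\to D(\theta)\ \text{ a.s.},\qquad \sup_R|D^{(R)}(\theta)|\in L^2(P).\tag{1}$$
Put
$$g(\theta)=E|D(\theta)|^2,\qquad M_n=\sum_{j=1}^ne_j\,D\circ T^j,\qquad M_n^{(R)}=\sum_{j=1}^ne_j\,D^{(R)}\circ T^j .$$
For a regular process, $g/2\pi$ is the spectral density [PW, Lemma 4.2]. Let $B_\theta=\sqrt{g(\theta)/2}\,(B'+iB'')$, where $B',B''$ are independent standard Brownian motions. Convergence of processes is in the Skorokhod space of complex functions on $[0,1]$.

### Previous results

- **Peligrad and Wu** [PW, Theorem 2.1] proved that $n^{-1/2}S_n(\theta)\Rightarrow B_\theta(1)$ for a.e. $\theta$ if the process is regular. They obtained an invariance principle only with $\theta$ random, that is, under $\lambda\times P$. Their CLT has been extended to $\mathbb Z^d$-actions, random fields, functional time series and random measures [CC, PZ, CH, Bj].
- **Barrera and Peligrad** [BP] proved the quenched CLT for $n^{-1/2}\bar S_n(\theta)$ for a.e. $\theta$. The centering cannot be omitted from quenched statements [B1].
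- **Barrera** [B2] proved the quenched invariance principle for averaged frequencies. At fixed frequencies he required a generalized Hannan condition or a rotated Maxwell–Woodroofe condition. The latter also removes the centering. It holds for a.e. $\theta$ if, for example, $\|E_0X_n\|_2=O((\log n)^{-1-\varepsilon})$. The general problem for almost every fixed frequency is left open in [B3, §17.2].
- **Cuny, Merlevède and Peligrad** [CMP] proved the law of the iterated logarithm (LIL) for $S_n(\theta)$, for a.e. $\theta$, if $\sum n^{-1}(\log n)\|E_0X_n\|_2^2<\infty$. They also proved it under the weaker condition (2) below, assuming in addition that $X_0$ has a moment of order $x^2\log x/\log\log x$.

### New results

The main theorem needs nothing beyond the setting above, not even regularity.

**Theorem 1.** *For almost every $\theta$ the following hold.*

*(a) For almost every $\omega$, under $P_\omega$, we have $n^{-1/2}\max_{k\le n}|\bar S_k(\theta)-M_k(\theta)|\to0$ in probability, and*
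$$\big(n^{-1/2}\bar S_{\lfloor nt\rfloor}(\theta)\big)_{0\le t\le1}\Rightarrow B_\theta .$$

*(b) Almost surely, $\bar S_n(\theta)-M_n(\theta)=o(\sqrt{n\log\log n})$, and the sequence $\bar S_n(\theta)/\sqrt{n\log\log n}$ is bounded with cluster set $\{z:|z|^2\le g(\theta)\}$.*

**Corollary 2.** *Each of the following holds for almost every $\theta$.*

*(a) If the process is regular, the finite-dimensional distributions of $n^{-1/2}S_{\lfloor nt\rfloor}(\theta)$ under $P$ converge to those of $B_\theta$. The processes converge if and only if $n^{-1/2}\max_{k\le n}|E_0S_k(\theta)|\to0$ in probability.*

*(b) If $\sum_n(E_0X_n)^2/n<\infty$ a.s., then Theorem 1(a) holds with $S$ in place of $\bar S$.*

*(c) Theorem 1(b) holds with $S$ in place of $\bar S$ if*
$$\sum_{n\ge3}\frac{\|E_0X_n\|_2^2}{n\log\log n}<\infty.\tag{2}$$

The theorem of Peligrad and Wu is the marginal $t=1$ of part (a). Part (c) contains both almost-every-frequency theorems of [CMP] and removes their extra moment assumption. I do not claim that (2) is optimal. For the invariance principle under $P$, however, the optimal condition can be identified.

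**Theorem 3.** *For a nonincreasing sequence $b_n\ge0$, consider the condition*
$$\sum_{n\ge3}\frac{\log\log n}{n\log n}\,b_n^2<\infty.\tag{3}$$

*(a) If (3) holds and $\|E_0X_n\|_2\le b_n$ for all $n\ge1$, then for a.e. $\theta$*
$$\Big\|\max_{k\le n}|E_0S_k(\theta)|\Big\|_2=o(\sqrt n)\qquad\text{and}\qquad n^{-1/2}S_{\lfloor nt\rfloor}(\theta)\Rightarrow B_\theta\ \text{ under }P .$$

*(b) If (3) fails, there is a regular $\{-1,1\}$-valued process, adapted to the filtration of an i.i.d. sequence, with $\|E_0X_n\|_2\le b_n$ for all $n\ge1$, such that*
$$\text{for a.e. }\theta,\text{ the sequence }n^{-1/2}\max_{k\le n}|S_k(\theta)|\text{ is not tight under }P.\tag{4}$$

*(c) There is a regular stationary ergodic sequence of pairwise independent fair signs satisfying (4).*

Thus the bound $\|E_0X_n\|_2=O((\log\log n)^{-\alpha})$ guarantees the uncentered invariance principle at a.e. frequency exactly when $\alpha>1$.

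Theorem 1 rests on the following inequality.

**Theorem 4.** *Let $\Gamma_R=2^{-R/2}\max_{k\le2^R}|\bar S_k-M_k^{(R)}|$. Then*
$$\Big\|\Big(\sum_{R\ge0}\Gamma_R^4\Big)^{1/4}\Big\|_{L^{3/2}(\lambda\times P)}\le C\|X_0\|_2 .$$

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

## 2. Proof of Theorem 4

We will see that $\bar S_k$ is a Fourier partial sum of the function $M^{(R)}_{2^R}$, while $M_k^{(R)}$ is a conditional expectation of the same function. The difference of these two operations is local in time. We exploit this by a decomposition that depends on $(\theta,\omega)$, in the spirit of chaining with adaptive truncation [O].

### 2.1. Vector-valued inequalities

For a trigonometric polynomial $F$ with nonnegative frequencies, let $\Pi_kF=\sum_{m\le k}\hat F(m)e_m$. Let $\Delta_0$ be the Fourier projection onto the frequency $0$. For $r\ge1$, let $\Delta_r$ be the projection onto the frequencies in $[2^{r-1},2^r)$. These operators act in $\theta$, so they commute with $E_k$ and $\mathcal P_j$.

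We use four classical inequalities. They hold for $1<p,q<\infty$, with constants depending only on $p$ and $q$. Subscripts show the index over which a sequence norm is taken.

- **(V1) Carleson–Hunt:** $\ \|\sup_k|\Pi_kF_\alpha|\|_{L^q(\lambda;\ell^p_\alpha)}\lesssim\|F_\alpha\|_{L^q(\lambda;\ell^p_\alpha)}$.
- **(V2) Doob:** $\ \|\sup_k|E_kF_\alpha|\|_{L^q(P;\ell^p_\alpha)}\lesssim\|F_\alpha\|_{L^q(P;\ell^p_\alpha)}$.
- **(V3) Burkholder:** $\ \|\mathcal P_jh_\alpha\|_{L^q(P;\ell^p_\alpha(\ell^2_j))}\lesssim\|h_\alpha\|_{L^q(P;\ell^p_\alpha)}$.
- **(V4) Littlewood–Paley:** $\ \|\Delta_rh_{\alpha,j}\|_{L^q(\lambda;\ell^p_\alpha(\ell^2_{j,r}))}\lesssim\|h_{\alpha,j}\|_{L^q(\lambda;\ell^p_\alpha(\ell^2_j))}$.

For (V1) see [RRT, R], and for (V2) see [HNVW, §3.2]. Inequalities (V3) and (V4) are the square-function forms, via the Khintchine–Maurey inequality, of the UMD property of $\ell^p$ and of Bourgain's Littlewood–Paley theorem for the UMD space $\ell^p(\ell^2)$. See [Bo, R] and [HNVW, Chapters 4–5].

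In the rest of this section, norms and the expectation $\mathbf E$ refer to $\lambda\times P$.

**Lemma 5.** *Let $f_{\alpha,j,r}$ be any finite family in $L^2(\lambda\times P)$, not necessarily adapted. Put*
$$F_\alpha=\sum_{j,r}e_j\,\mathcal P_j\Delta_rf_{\alpha,j,r}\quad(j\ge1,\ r\ge0),\qquad F_\alpha^*=\sup_{k\ge0}|E_kF_\alpha-\Pi_kF_\alpha| .$$
*Then $\|F^*_\alpha\|_{L^{3/2}(\ell^4_\alpha)}\le C\|f_{\alpha,j,r}\|_{L^{3/2}(\ell^4_\alpha(\ell^2_{j,r}))}$.*

*Proof.* The adjoint of $f\mapsto F$ is
$$(h_\alpha)\mapsto\big(\Delta_r(e_{-j}\mathcal P_jh_\alpha)\big)_{\alpha,j,r}.$$
By (V4), then (V3), and Fubini's theorem, it is bounded from $L^3(\ell^{4/3})$ to $L^3(\ell^{4/3}(\ell^2))$. By duality, $f\mapsto F$ is bounded from $L^{3/2}(\ell^4(\ell^2))$ to $L^{3/2}(\ell^4)$. Now apply (V1) and (V2). ∎

### 2.2. Heavy blocks

By homogeneity assume $\|X_0\|_2=1$. Let $U=1+\sum_{r\ge0}|\Delta_rD|^2$, so that $\mathbf EU\le2$. For a finite interval $J$ of integers put
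$$a(J)=\frac1{|J|}\sum_{j\in J}U\circ T^j,\qquad a_R=a((0,2^R]),\qquad a^*=\sup_Ra_R .$$
The weak type $(1,1)$ maximal ergodic inequality for $\mathrm{id}\times T$ gives
$$\mathbf E(a^*)^{3/4}\le C.\tag{5}$$

For $0\le\ell\le R$, let $\mathcal D(R,\ell)$ be the partition of $(0,2^R]$ into $2^\ell$ intervals of length $2^{R-\ell}$. Call $J\in\mathcal D(R,\ell)$ *heavy* if $a(J)>2^{1+\ell/2}a_R$. This notion depends on $R$ and on $(\theta,\omega)$. The single block with $\ell=0$ is never heavy. Put
$$h_{R,\ell}=2^{-\ell}\sum_{J\in\mathcal D(R,\ell)\text{ heavy}}a(J),$$
and $h_{R,\ell}=0$ for $\ell>R$.

**Lemma 6.** *For every $\ell$, $\ \sum_R\mathbf E\big[a_R^{-1/4}h_{R,\ell}\big]\le C\ell$.*

*Proof.* The function $\chi(x)=1+\frac34(x-1)-x^{3/4}$ is nonnegative on $[0,\infty)$, and $\chi(x)\ge cx$ for $x\ge2$. Average $a_R^{3/4}\chi(a(J)/a_R)$ over $J\in\mathcal D(R,\ell)$. The linear term cancels, so
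$$c\,a_R^{-1/4}h_{R,\ell}\le a_R^{3/4}-2^{-\ell}\sum_{J\in\mathcal D(R,\ell)}a(J)^{3/4}.$$
By stationarity the right side has expectation $\gamma_R-\gamma_{R-\ell}$, where $\gamma_R=\mathbf Ea_R^{3/4}\in[0,2]$. The sum over $R\ge\ell$ telescopes and is at most $2\ell$. ∎

### 2.3. The decomposition

Fix $R$ and let
$$G_R=M^{(R)}_{2^R}=\sum_{j=1}^{2^R}\sum_{l=0}^{2^R-1}(\mathcal P_jX_{j+l})\,e_{j+l}.$$
For $0\le k\le2^R$,
$$E_kG_R=M_k^{(R)},\qquad \Pi_kG_R=\sum_{m=1}^k\sum_{j=1}^m(\mathcal P_jX_m)e_m=\bar S_k.\tag{6}$$

For $1\le j\le2^R$ and $0\le r\le R$, let $\ell_R(j,r)$ be the largest $\ell\in[0,R-r]$ such that the block of $\mathcal D(R,\ell)$ containing $j$ is not heavy. For $\alpha=(R,\ell,J)$ with $J\in\mathcal D(R,\ell)$, put
$$f_{\alpha,j,r}=\mathbf 1\{\ell_R(j,r)=\ell\}\,(\Delta_rD)\circ T^j\qquad(j\in J,\ 0\le r\le R-\ell),$$
and $f_{\alpha,j,r}=0$ for all other $(j,r)$. Define $F_\alpha$ and $F_\alpha^*$ as in Lemma 5.

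For fixed $j\le 2^R$ and $r\le R$, the sum of $f_{\alpha,j,r}$ over $(\ell,J)$ is $(\Delta_rD)\circ T^j$. This function is fixed by $\mathcal P_j\Delta_r$. By linearity,
$$G_R=\sum_{\ell=0}^R\ \sum_{J\in\mathcal D(R,\ell)}F_{(R,\ell,J)}.\tag{7}$$

Write $J=(t,t+L]$ with $L=2^{R-\ell}$. Then $F_\alpha$ is a sum of martingale differences with indices in $J$, and its frequencies lie in $(t,t+2L)$. Hence $E_kF_\alpha$ and $\Pi_kF_\alpha$ both vanish for $k\le t$, and both equal $F_\alpha$ for $k\ge t+2L$. So for given $k$ and $\ell$, at most two blocks $J$ have $(E_k-\Pi_k)F_\alpha\ne0$. By (6), (7) and Hölder's inequality,
$$\Gamma_R^4\le\Big(2\cdot2^{-R/2}\sum_\ell\max_JF^*_{(R,\ell,J)}\Big)^4\le C\,2^{-2R}\sum_{\ell,J}2^{\ell/4}\big(F^*_{(R,\ell,J)}\big)^4 .$$

Apply Lemma 5 to the functions $2^{-R/2+\ell/16}f_{\alpha,j,r}$ with $R\le R_0$, and let $R_0\to\infty$. This gives
$$\mathbf E\Big(\sum_R\Gamma_R^4\Big)^{3/8}\le C\,\mathbf EV^{3/8},\qquad V=\sum_{\alpha}2^{\ell/4}\sigma_\alpha^2,\quad \sigma_\alpha=2^{-R}\sum_{j,r}|f_{\alpha,j,r}|^2.\tag{8}$$

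### 2.4. Estimate of $V$

If $J$ is heavy, then $\sigma_\alpha=0$. Otherwise
$$\sigma_\alpha\le2^{-\ell}a(J)\le2^{1-\ell/2}a_R .$$
Next, suppose $\ell_R(j,r)=\ell$. Then either $r=R-\ell$, or $j$ lies in a heavy block of $\mathcal D(R,\ell+1)$. Therefore
$$\sum_{J\in\mathcal D(R,\ell)}\sigma_{(R,\ell,J)}\le u_{R,\ell}+h_{R,\ell+1},\qquad u_{R,\ell}=2^{-R}\sum_{j=1}^{2^R}|\Delta_{R-\ell}D|^2\circ T^j .$$
Combining these two bounds gives $V\le2a^*V_1+2(a^*)^{5/4}V_2$, where
$$V_1=\sum_{\ell\ge0}2^{-\ell/4}\sum_{R\ge\ell}u_{R,\ell},\qquad V_2=\sum_{\ell\ge0}2^{-\ell/4}\sum_{R\ge\ell}a_R^{-1/4}h_{R,\ell+1}.$$

We have $\mathbf EV_1\le C$ because $\sum_r\mathbf E|\Delta_rD|^2\le1$, and $\mathbf EV_2\le C$ by Lemma 6. By Hölder's inequality and (5),
$$\mathbf EV^{3/8}\le C\big(\mathbf E(a^*)^{3/4}\big)^{1/2}\big(\mathbf EV_1^{3/4}\big)^{1/2}+C\big(\mathbf E(a^*)^{3/4}\big)^{5/8}(\mathbf EV_2)^{3/8}\le C .$$
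Together with (8), this proves Theorem 4. ∎

## 3. Proofs of Theorem 1 and Corollary 2

We use two known facts about the martingale $M_n(\theta)$. Suppose that (1) holds at $\theta$ and that $e^{2i\theta}$ is not an eigenvalue of $T$.

- **(M1)** $n^{-1/2}M_{\lfloor nt\rfloor}(\theta)\Rightarrow B_\theta$ in the quenched sense [B2, §5.1].
- **(M2)** Almost surely, $M_n(\theta)/\sqrt{n\log\log n}$ is bounded with cluster set $\{|z|^2\le g(\theta)\}$ [CMP, Proposition 8 of the arXiv version].

The map $T$ has only countably many eigenvalues. By Theorem 4 and Fubini's theorem, almost every $\theta$ therefore satisfies (1), (M1), (M2) and
$$\Gamma_R(\theta)\to0\quad\text{a.s.}\tag{9}$$
Fix such a $\theta$ and omit it from the notation. Put
$$\Lambda_R=\max_{k\le2^R}|M_k-M_k^{(R)}|.$$
For $2^{R-1}<n\le2^R$ we have $\max_{k\le n}|\bar S_k-M_k|\le2^{R/2}\Gamma_R+\Lambda_R$. It remains to estimate $\Lambda_R$.

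The martingale $M_k-M_k^{(R)}$ has differences $\eta_j=e^{ij\theta}(D-D^{(R)})\circ T^j$. Let
$$Q_R=\sum_{j=1}^{2^R}E_{j-1}|\eta_j|^2,\qquad \rho_m=\sup_{R\ge m}|D-D^{(R)}| .$$
By (1), $\rho_0\in L^2$ and $E\rho_m^2\to0$. For $R\ge m$ we have $Q_R\le\sum_{j\le2^R}(E_{-1}\rho_m^2)\circ T^j$. Applying Birkhoff's theorem and then letting $m\to\infty$ gives
$$2^{-R}Q_R\to0\quad\text{a.s.}\tag{10}$$

**Proof of Theorem 1(a).** Stop the martingale just before its predictable quadratic variation exceeds $\delta2^R$. The conditional form of Doob's inequality gives, for $\varepsilon,\delta>0$,
$$P(\Lambda_R>\varepsilon2^{R/2}\mid\mathcal F_0)\le\delta\varepsilon^{-2}+P(Q_R>\delta2^R\mid\mathcal F_0).$$
By (10) and conditional dominated convergence, the last term tends to $0$ a.s. By (9), so does $P(\Gamma_R>\varepsilon\mid\mathcal F_0)$. Taking $\varepsilon$ and $\delta$ rational proves the first assertion. The second then follows from (M1). ∎

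**Proof of Theorem 1(b).** We use the truncation of de Acosta [A]. Fix $\varepsilon>0$. For $R\ge3$ put
$$s_R=(2^R\log R)^{1/2},\qquad t_R=\varepsilon(2^R/\log R)^{1/2}.$$
Write $\eta_j=\eta_j'+\eta_j''$, where $\eta_j'=\mathcal P_j(\eta_j\mathbf 1\{|\eta_j|\le t_R\})$. Since $t_R$ grows geometrically,
$$\sum_R\frac1{s_R}\sum_{j\le2^R}E|\eta_j''|\le\frac2\varepsilon\sum_Rt_R\,E[\rho_0\mathbf 1\{\rho_0>t_R\}]\le\frac C\varepsilon E\rho_0^2 .$$
Hence $\sum_{j\le2^R}|\eta_j''|=o(s_R)$ a.s.

Freedman's inequality [F] states that a real martingale $(N_k)_{k\le n}$ starting at $0$, with increments bounded by $b$ and predictable quadratic variation $Q$, satisfies
$$P\big(\max_k|N_k|\ge x,\ Q\le v\big)\le2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).$$
Apply it to the real and imaginary parts of $\sum\eta_j'$, with $b=2t_R$, $v=\varepsilon^22^R$ and $x=6\varepsilon s_R$. This gives
$$P\Big(\max_{k\le2^R}\Big|\sum_{j\le k}\eta_j'\Big|\ge12\varepsilon s_R,\ Q_R\le\varepsilon^22^R\Big)\le4R^{-18/13}.$$
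By Borel–Cantelli and (10), $\limsup\Lambda_R/s_R\le12\varepsilon$ a.s. Thus $\Lambda_R=o(s_R)$ a.s., and (9) and (M2) finish the proof. ∎

**Proof of Corollary 2.** Under regularity, $\|E_0S_n(\theta)\|_2=o(\sqrt n)$ for a.e. $\theta$ [PW, §4.1, Step 2]. With Theorem 1(a), this gives the finite-dimensional convergence in (a). The "if" part follows directly from Theorem 1(a).

Conversely, suppose that the uncentered processes converge to $B_\theta$. Then $n^{-1/2}E_0S_{\lfloor nt\rfloor}$ is a difference of two tight sequences with continuous limits, and its finite-dimensional distributions tend to $0$. So it tends to $0$ uniformly in probability.

For (b) and (c), take $w_n=n$ and $w_n=n\log\log n$ respectively. In both cases $\sum_{n\ge3}(E_0X_n)^2/w_n<\infty$ a.s. By the theorems of Carleson and Fubini, $\sum w_n^{-1/2}e^{in\theta}E_0X_n$ converges a.s. for a.e. $\theta$. Kronecker's lemma gives $E_0S_n(\theta)=o(\sqrt{w_n})$ a.s., and Theorem 1 applies. ∎

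## 4. Proof of Theorem 3(a)

Put $m_r=2^{2^{2^r}}$. The sum of $\log\log n/(n\log n)$ over $m_r<n\le m_{r+1}$ is comparable to $4^r$. Since $b_n$ is nonincreasing,
$$(3)\iff\sum_r4^rb_{m_r}^2<\infty.\tag{11}$$

For a finite measure $\nu$ on $\mathbb T$, let $\mathcal M\nu(\theta)=\sup_{I\ni\theta}\nu(I)/\lambda(I)$, where $I$ runs over arcs. The next lemma adapts Hunt's exponential estimate [H]. As in [RRT], it treats the Carleson operator as a vector-valued singular integral.

**Lemma 7.** *Let $(Z_k)$ be a real centered stationary $L^2$ sequence with spectral measure $\nu$, normalized by $\nu(\mathbb T)=EZ_0^2$. Put*
$$\Phi_n(\theta)=n^{-1/2}\Big\|\max_{k\le n}\Big|\sum_{j=1}^kZ_je^{ij\theta}\Big|\Big\|_{L^2(P)} .$$
*Then $\lambda\{\Phi_n>xa,\ \mathcal M\nu\le a^2\}\le Ce^{-cx}$ for all $n\ge1$ and $a,x>0$.*

*Proof.* We may assume that $A=\{\mathcal M\nu\le a^2\}$ is nonempty. Let $F=n^{-1/2}\sum_{j=1}^nZ_je_j$ and $N(\theta)=\|F(\theta)\|_{L^2(P)}$.

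The function $N^2$ is the convolution of $\nu$ with a Fejér kernel. That kernel has an even majorant which is nonincreasing on $[0,\pi]$ and has integral at most $C$. These properties persist after convolution with the normalized indicator of a centered arc. Hence $\mathcal M(N^2\lambda)\le C\mathcal M\nu$. In particular $N\le Ca$ on $A$, and
$$\frac1{\lambda(I)}\int_IN^2\,d\lambda\le Ca^2\quad\text{for every arc $I$ meeting $A$, including }I=\mathbb T.\tag{12}$$

Let $H$ be the conjugate function operator, with kernel $\cot(t/2)$. For $G\in L^2(\lambda\times P)$ put
$$\varphi_G(\theta)=\Big\|\max_{1\le k\le n}|H(e_{-k}G)(\theta)|\Big\|_{L^2(P)} .$$
The Carleson–Hunt inequality gives $\int\varphi_G^2\,d\lambda\le C\|G\|_{L^2(\lambda\times P)}^2$. Moreover,
$$2\Pi_kF=F-ie_kH(e_{-k}F)+\hat F(k)e_k,\qquad E\max_k|\hat F(k)|^2\le\int N^2d\lambda .$$
Hence $\Phi_n\le\varphi_F+Ca$ on $A$.

Let $I$ be a dyadic arc meeting $A$. Write $F=F_1+F_2$ with $F_1=F\mathbf 1_{3I}$, where a dilated arc that covers the circle is read as $\mathbb T$. By the $L^2$ bound and (12), the mean of $\varphi_{F_1}$ over $I$ is at most $Ca$. For $\theta,\theta'\in I$, Minkowski's inequality and (12) give
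$$\begin{aligned}|\varphi_{F_2}(\theta)-\varphi_{F_2}(\theta')|&\le\int_{\mathbb T\setminus3I}\Big|\cot\frac{\theta-t}2-\cot\frac{\theta'-t}2\Big|N(t)\,d\lambda(t)\\&\le C\sum_{s\ge1}\frac{2^{-s}}{\lambda(2^sI)}\int_{2^sI}N\,d\lambda\le Ca .\end{aligned}$$
Since $|\varphi_F-\varphi_{F_2}|\le\varphi_{F_1}$, the mean oscillation of $\varphi_F$ over $I$ is at most $Ca$.

Now replace $\varphi_F$ by its mean on each maximal dyadic arc disjoint from $A$. The resulting function agrees with $\varphi_F$ on $A$ and has integral at most $Ca$. It is constant on dyadic arcs missing $A$, and has mean oscillation at most $Ca$ on dyadic arcs meeting $A$. The dyadic John–Nirenberg inequality completes the proof. ∎

Apply the lemma to $Z_k^{(r)}=E_{k-m_r}X_k$, and write $\nu_r$ and $\Phi_n^{(r)}$ for the corresponding objects. Then $\nu_r(\mathbb T)\le b_{m_r}^2$. Fix $\varepsilon>0$. By the weak type $(1,1)$ inequality and (11),
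$$\sum_r\lambda\{\mathcal M\nu_r>\varepsilon^24^{-r}\}<\infty .$$

There are at most $1+4\cdot2^{2^{r+1}}$ powers of two $n\le m_{r+1}^4$. For each of them, use Lemma 7 with $a=\varepsilon2^{-r}$ and $x=C_12^r$. If $C_1$ is a large enough absolute constant, the resulting bounds are summable over all these $n$ and all $r$. By Borel–Cantelli, for a.e. $\theta$ and all large $r$,
$$\Phi_n^{(r)}(\theta)\le C_1\varepsilon\quad\text{for every power of two }n\le m_{r+1}^4 .$$

Let $n$ be a large power of two, and choose $r$ with $m_r^4\le n<m_{r+1}^4$. For $j\ge m_r$ we have $E_0X_j=E_0Z_j^{(r)}$. By conditional Jensen's inequality,
$$n^{-1/2}\Big\|\max_{k\le n}|E_0S_k(\theta)|\Big\|_2\le\frac{2m_r\|X_0\|_2}{\sqrt n}+\Phi_n^{(r)}(\theta)\le2n^{-1/4}\|X_0\|_2+C_1\varepsilon .$$
Letting $\varepsilon\to0$ along a sequence proves the first assertion along powers of two, and hence for all $n$. The second assertion follows from Theorem 1(a). ∎

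## 5. Proof of Theorem 3(b) and (c)

We start from an orthogonal system with large partial sums. We then repeat it at many scales, so that the same variance produces large maxima at most frequencies.

The first lemma is a known form of Menshov's example. Such examples with values $\pm1$ are due to Kashin; see [KS]. We include a short proof.

**Lemma 8.** *For every large square $K=q^2$ there are orthogonal $\{-1,1\}$-valued random variables $\xi_0,\dots,\xi_{K-1}$ with*
$$P\Big(\max_{l\le K}\Big|\sum_{k<l}\xi_k\Big|\ge c\sqrt K\log K\Big)\ge\frac14 .$$

*Proof.* The matrix
$$O_{t,u}=\frac1{q\sin(\pi(t-u+\frac12)/q)},\qquad 1\le t,u\le q,$$
is orthogonal. Indeed, the numbers $(-1)^{t-u}O_{t,u}$ are the inner products between the orthonormal bases $q^{-1/2}(e^{2\pi im(t+1/2)/q})_m$ and $q^{-1/2}(e^{2\pi imu/q})_m$, where $m=-\frac{q-1}2,\dots,\frac{q-1}2$.

Let $\tau$ be uniform on $\{1,\dots,q\}$. Independently, let $\zeta_{u,v}$, $1\le u,v\le q$, be independent fair signs. The variables
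$$y_{u,v}=O_{\tau,u}+\zeta_{u,v}-\frac1q\sum_{v'}\zeta_{u,v'}$$
are orthonormal and bounded by $3$. In lexicographic order, the sum of the first $\tau q$ of them is
$$q\sum_{u\le\tau}O_{\tau,u}\ge\frac q\pi\sum_{s=0}^{\tau-1}\frac1{s+1/2}\ge\frac q\pi\log(2\tau+1).$$

Given $(\tau,\zeta)$, let the $\xi$'s be independent signs with means $y_{u,v}/3$. They are orthogonal. The sum of the first $\tau q$ of them has conditional variance at most $q^2$. Since $P(\tau\ge q/2)\ge1/2$, Chebyshev's inequality shows that this sum is at least $q\log q/(3\pi)-2q$ with probability at least $3/8$. ∎

For a word $w=(w_0,\dots,w_{N-1})$ write
$$\hat w(\psi)=\sum_{k<N}w_ke^{ik\psi},\qquad w^*(\psi)=\max_{l\le N}\Big|\sum_{k<l}w_ke^{ik\psi}\Big| .$$
Define random words $W_j$ of length $K^{3j}$ as follows. Let $W_0$ be a fair sign. Let $W_j'$ be the concatenation of $K^2$ independent copies of $W_j$; its length is $N_j=K^{3j+2}$. With a fresh independent copy of $\xi$, put
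$$W_{j+1}=(\xi_0W_j',\ \xi_1W_j',\ \dots,\ \xi_{K-1}W_j').$$
By induction, $W_j$ has a symmetric law and orthogonal letters. For $j'\ge j$, the word $W_{j'}$ is a concatenation of blocks of length $K^{3j}$, each of which is a copy of $W_j$ up to sign.

**Lemma 9.** *There is a set $\mathcal G_K\subset\mathbb T$ with $\lambda(\mathcal G_K)\ge1-e^{-K}$ such that, for every $\psi\in\mathcal G_K$, some $j\in\{1,\dots,K^3\}$ satisfies*
$$P\big(W_j^*(\psi)\ge cK^{3j/2}\log K\big)\ge1/64 .$$

*Proof.* Fix $\psi$. By orthogonality, $E|\hat W_j'(\psi)|^2=N_j$. Let
$$\kappa_j=K^{-6j}E|\hat W_j(\psi)|^4,\qquad \kappa_j'=N_j^{-2}E|\hat W_j'(\psi)|^4 .$$
Independence gives $\kappa_j'\le3+\kappa_j/K^2$. Also $\hat W_{j+1}(\psi)=\hat W_j'(\psi)\hat\xi(N_j\psi)$ and $E|\hat\xi|^4\le K^2E|\hat\xi|^2=K^3$, so $\kappa_{j+1}\le K\kappa_j'$. Since $\kappa_0=1$ and $K\ge4$, induction gives $\kappa_j'\le4$. By the Paley–Zygmund inequality,
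$$P\big(|\hat W_j'(\psi)|^2\ge N_j/2\big)\ge1/16.\tag{13}$$

Let $A_j$ be the set of $\psi$ for which the fractional part of $N_j\psi/2\pi$ is less than $K^{-2}$. These sets have measure $K^{-2}$. They are independent, because they concern disjoint pairs of base-$K$ digits of $\psi/2\pi$. So $\mathcal G_K=\bigcup_{0\le j<K^3}A_j$ has measure at least $1-e^{-K}$.

For $\psi\in A_j$ we have $\sum_{k<K}|e^{ikN_j\psi}-1|\le\pi$, and hence
$$W_{j+1}^*(\psi)\ge|\hat W_j'(\psi)|\Big(\max_{l\le K}\Big|\sum_{k<l}\xi_k\Big|-\pi\Big).$$
The two factors are independent, so (13) and Lemma 8 give the claim. ∎

Write $S_k(\theta;Z)$ for the Fourier transform of a process $Z$.

**Lemma 10.** *Let $K$ be a large square, $L\ge1$ an integer, $\phi\in\mathbb T$, and $N=LK^{3K^3+3}$. There is a stationary process $Z$, a causal function of an i.i.d. sequence, with the following properties.*

*(i) $|Z_k|\le1$, the law of $Z$ is symmetric, and $E_0Z_n=0$ for $n\ge N$. If $L=1$, the $Z_k$ are orthogonal.*

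*(ii) Suppose that $L(\theta-\phi)\in\mathcal G_K$, and that $L=1$ or $|\theta-\phi|\le1/L$. Then for some $n$,*
$$P\Big(\max_{k\le n}|S_k(\theta;Z)|\ge c\sqrt{nL}\,\log K\Big)\ge c .$$

*Proof.* Let $w=W_{K^3+1}$, and let $\Theta$ be independent of $w$ and uniform on $\mathbb T$. Define a random profile by
$$p_k=w_{\lfloor k/L\rfloor}\cos(k\phi+\Theta)\quad(0\le k<N),\qquad p_k=0\quad(k\ge N).$$
Attach an independent copy $p^{(t)}$ to each $t\in\mathbb Z$. Independently, mark each $t$ with probability $1/N$. Put $Z_k=p^{(t)}_{k-t}$, where $t$ is the last marked time not exceeding $k$.

The profiles are independent and symmetric, and they have orthogonal entries when $L=1$. Conditioning on the marks gives (i).

For (ii), let $\psi=L(\theta-\phi)$, take $j$ from Lemma 9, and put $n=2LK^{3j}\le N/2$. With probability at least $(1-e^{-1/2})/2$, there is a mark in $(-N/2,0]$ and none in $(0,n]$. Condition on any such configuration of marks.

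Then $Z_1,\dots,Z_n$ are consecutive entries of a single profile, with indices below $N$. These indices contain an interval $[s,s+LK^{3j})$, where $s$ is a multiple of $LK^{3j}$ determined by the marks. For $l\le K^{3j}$,
$$\sum_{s\le k<s+lL}p_ke^{ik\theta}=\tfrac12\big(e^{-i\Theta}z_l+e^{i\Theta}z_l'\big),\tag{14}$$
where $z_l$ and $z_l'$ depend only on $w$, and
$$|z_l|=\Big|\sum_{0\le v<L}e^{iv(\theta-\phi)}\Big|\,\Big|\sum_{0\le u<l}w_{s/L+u}e^{iu\psi}\Big| .$$

The first factor is at least $L/2$. By Lemma 9, with probability at least $1/64$ there is an $l=l(w)$ with $|z_l|\ge c\sqrt{nL}\log K$. Given $w$, the modulus of (14) is at least $|z_l|/2$ with probability at least $1/2$. Finally, up to a unimodular factor, (14) is a difference of two of the sums $S_k(\theta;Z)$ with $0\le k\le n$. ∎

### Assembling the process

Let $K_r=2^{2^{r-3}}$. Let $\mathcal R$ be an infinite set of sufficiently large integers. For $r\in\mathcal R$ we will choose integers $L_r\le2^r$, points $\phi_r\in\mathbb T$, and numbers $v_r\ge0$ such that
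$$\sum_{r\in\mathcal R}\sqrt{v_r}\le1,\qquad 4^rv_rL_r\to\infty,\tag{15}$$
and
$$\text{for every }\theta,\text{ infinitely many }r\in\mathcal R\text{ satisfy }L_r=1\text{ or }|\theta-\phi_r|\le1/L_r.\tag{16}$$

Take independent processes $Z^{(r)}$ from Lemma 10, with parameters $(K_r,L_r,\phi_r)$. Put $Y_k=\sum_{r\in\mathcal R}\sqrt{v_r}\,Z_k^{(r)}\in[-1,1]$. Using further i.i.d. variables $u_k$, uniform on $[0,1]$, set
$$X_k=1\ \text{ if }u_k\le(1+Y_k)/2,\qquad X_k=-1\ \text{ otherwise}.$$
Let $\mathcal F_k$ be generated by all the i.i.d. inputs up to time $k$. The process $X$ is stationary, ergodic and centered. It is regular by Kolmogorov's zero–one law. The differences $X_k-Y_k$ form a martingale difference sequence with variance at most $1$.

We check (4). The map $\theta\mapsto L_r(\theta-\phi_r)$ preserves $\lambda$, and $\sum e^{-K_r}<\infty$. By Borel–Cantelli and (16), for a.e. $\theta$, Lemma 10(ii) applies to $Z^{(r)}$ for infinitely many $r$, with some lengths $n_r$. The sum of the other components of $Y$ is symmetric and independent of $Z^{(r)}$. Hence, for these $r$,
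$$P\Big(\max_{k\le n_r}|S_k(\theta;Y)|\ge c\sqrt{4^rv_rL_r}\,\sqrt{n_r}\Big)\ge c/2 .$$
By Doob's inequality, $\|\max_{k\le n}|S_k(\theta;X-Y)|\|_2\le2\sqrt n$. Now (15) gives (4).

It remains to choose the parameters.

**Proof of Theorem 3(c).** Take $L_r=1$, $\phi_r=0$ and $v_r=r^{-4}$. Then (15) and (16) hold. For $k\ne l$ we have $EX_kX_l=EY_kY_l=0$. Uncorrelated fair signs are pairwise independent. ∎

**Proof of Theorem 3(b).** For $r\ge1$ put
$$\beta_r=\min(b_{m_r}^2,4^{-r}),\qquad v_r=\beta_r-\beta_{r+1},\qquad x_r=4^rv_r\in[0,1].$$
By (11), $\sum4^r\beta_r=\infty$. Since $\beta_r=\sum_{s\ge r}v_s$, we have $\sum4^r\beta_r\le\frac43\sum x_r$, so $\sum x_r=\infty$. Let $\omega_r=1+\sum_{s\le r}x_s$. Then $\omega_r\to\infty$, and $\sum x_r/\omega_r=\infty$ by the Abel–Dini theorem.

Let $\mathcal R$ consist of the large $r$ with $x_r/\omega_r\ge2^{-r}$, and put $L_r=\lceil\omega_r/x_r\rceil\le2^r$. Then (15) holds, and $\sum_{r\in\mathcal R}1/L_r=\infty$. Placing arcs of lengths $2/L_r$ consecutively around the circle, with centers $\phi_r$, gives (16).

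For large $r$, the number $N$ attached to $Z^{(r)}$ satisfies
$$\log_2N\le r+(3K_r^3+3)\log_2K_r\le K_r^8=\log_2m_r .$$
Thus $E_0Z_n^{(r)}=0$ for $n\ge m_r$. Given $n\ge1$, let $s\ge1$ be the least index with $m_s>n$. Since the components are independent and centered,
$$\|E_0X_n\|_2^2=\|E_0Y_n\|_2^2\le\sum_{r\ge s}v_r=\beta_s\le b_{m_s}^2\le b_n^2 .\qquad∎$$
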